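\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The error term for symmetric infinite products]{The size of the error term in the asymptotics of symmetric infinite products}
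\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern approximated the $n$th Taylor coefficient of $\prod_j(q^{r_j},q^{m_j-r_j};q^{m_j})_\infty^{\delta_j}$ by about $\sqrt n$ Bessel terms, with a bounded error, for integers $\delta_j$ subject to an inequality. We allow arbitrary real $\delta_j$, drop the inequality, and find the exact order of the error $E(n)$ in mean square: $\sum_{n\le X}n|E(n)|^2\sim CX$, with $C>0$ for every nonconstant product. Up to a factor $X^\eps$, the corresponding upper bound holds on every interval of length $X^{3/5}$, and so $E(n)\ll n^{-1/5+\eps}$ for all $n$. The proof admits an extra real power of $(q;q)_\infty$. In particular, the remainder after about $\sqrt n$ terms of Rademacher's series for $p(n)$ has root mean square of order exactly $n^{-3/4}$.

\smallskip\noindent\textbf{2020MSC}. 11P55, 11P82, 11F30.
\end{abstract}

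\maketitle

\section{Introduction}

\subsection{Motivations}

Throughout, $|q|<1$,
$$(a;q)_\infty:=\prod_{k\ge0}(1-aq^k)\quad\text{and}\quad(a,b;q)_\infty:=(a;q)_\infty(b;q)_\infty.$$

Hardy and Ramanujan \cite{HR} approximated the coefficient $p(n)$ of $1/(q;q)_\infty$ by a sum of about $\sqrt n$ terms, and Rademacher \cite{Rad} turned their sum into a convergent series. The size of the remainder has been studied ever since. Lehmer \cite{Leh} bounded it by $O(n^{-1/2}\log n)$. Under restrictions on $n$, the exponent was lowered by Folsom and Masri \cite{FM} and by Ahlgren and Andersen \cite{AA}, among others.

Chern \cite[Theorem 1.1]{Che} obtained an approximation of the same kind for the coefficients of
\begin{equation}\label{eq:chern}
\prod_{j=1}^J(q^{r_j},q^{m_j-r_j};q^{m_j})_\infty^{\delta_j},\qquad 1\le r_j<m_j.
\end{equation}
His error term is $O(1)$. The $\delta_j$ are integers, and he assumes an inequality which leaves at most one exponentially growing term at each root of unity. Prompted by sign conjectures of Schlosser and Zhou \cite{SZ}, He and Li \cite{HL} treated real powers of such products, again under an inequality and with a bounded error.

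The inequality is not a serious obstacle in itself. One adds the missing growing terms, as in the exact formulas of Zuckerman \cite{Zuc}, Niebur \cite{Nie} and Bringmann and Ono \cite{BO}; see \cite{BBHK} for a recent application to products \eqref{eq:chern}. However, an exact formula does not tell us the size of its tail after $\sqrt n$ terms. For integer exponents, the Kloosterman sums involved belong to a congruence group. Weil's bound and the spectral methods of \cite{DI,ST} then lead to upper bounds, both pointwise and on average. For real exponents the multiplier generally has infinite order, and neither Weil's bound nor Hecke theory applies.

In this paper we determine the mean square of the error asymptotically, and we prove a power saving for each $n$. Both results hold for all real exponents.

\subsection{Notation and main result}

Write $e(z):=e^{2\pi iz}$, and let $\fH$ denote the upper half plane. Let $J\ge0$, let $1\le r_j<m_j$ be integers, and let $\kappa,\delta_1,\dots,\delta_J$ be real numbers. Put
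$$G(q)=\sum_{n}g(n)q^n:=(q;q)_\infty^{2\kappa}\prod_{j=1}^J(q^{r_j},q^{m_j-r_j};q^{m_j})_\infty^{\delta_j},$$
where each power equals $1$ at $q=0$. Thus \eqref{eq:chern} is the case $\kappa=0$. Let $L:=\operatorname{lcm}(m_1,\dots,m_J)$ and
$$\alpha:=\frac{\kappa}{12}+\sum_{j=1}^J\delta_j\Big(\frac{m_j}{12}-\frac{r_j}2+\frac{r_j^2}{2m_j}\Big),\qquad \nu:=n+\alpha,\qquad f(\tau):=e(\alpha\tau)G(e(\tau)).$$
A sum over $\nu$ is a sum over the corresponding integers $n$. Fractions $h/k$ are always reduced, with $k>0$.

As recalled in Section \ref{sec:mod}, at each $h/k$ there is an expansion
\begin{equation}\label{eq:exp}
f\Big(\frac hk+w\Big)=(-ikw)^{-\kappa}\sum_\lambda b_\lambda\Big(\frac hk\Big)\,e\Big(\frac{\lambda}{k^2w}\Big)\qquad(w\in\fH),
\end{equation}
where $\lambda$ runs through a fixed discrete subset of $\R$ that is bounded above. The coefficients can be read off from the transformation formulas in \cite[Sections 3 and 4]{Che}. Define
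$$A_k(\lambda;n):=\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}b_\lambda\Big(\frac hk\Big)e\Big(-\frac{\nu h}k\Big).$$
With $I_s$ the modified Bessel function, let
$$B_\lambda(u):=\frac{2\pi}u\lambda^{\frac{1-\kappa}2}I_{|1-\kappa|}\Big(\frac{4\pi\sqrt\lambda}u\Big)\quad(\lambda>0),\qquad B_0(u):=\frac{(2\pi/u)^\kappa}{\Gamma(\kappa)}.$$
Fix $u_0>0$. For $\nu>0$, the error term $E(n)$ is defined by
\begin{equation}\label{eq:E}
g(n)=\nu^{\frac\kappa2-1}\sum_{k\le u_0\sqrt\nu}\ \sum_{\lambda\ge0}A_k(\lambda;n)B_\lambda\Big(\frac k{\sqrt\nu}\Big)+E(n).
\end{equation}
When $\kappa=0$ we have $B_0=0$, and this reads
\begin{equation}\label{eq:E0}
g(n)=2\pi\sum_{k\le u_0\sqrt\nu}\ \sum_{\lambda>0}\frac{A_k(\lambda;n)}k\sqrt{\frac\lambda\nu}\,I_1\Big(\frac{4\pi\sqrt{\lambda\nu}}k\Big)+E(n).
\end{equation}
Implied constants may depend on the product, on $u_0$, on $\eps>0$ and on fixed auxiliary functions.

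\begin{theorem}\label{th:main}
Let $\kappa,\delta_1,\dots,\delta_J$ be arbitrary real numbers.
\begin{enumerate}
\item[(i)] There is a constant $C\ge0$ such that
$$\sum_{0<\nu\le X}\nu^{1-\kappa}|E(n)|^2=(C+o(1))X\qquad(X\to\infty).$$
We have $C>0$ if $b_\lambda\not\equiv0$ for some $\lambda>0$. This is always so when $\kappa\le0$ and $G\ne1$.
\item[(ii)] For all $X\ge1$,
$$\sum_{X<\nu\le X+X^{3/5}}\nu^{1-\kappa}|E(n)|^2\ll X^{3/5+\eps}.$$
In particular, $E(n)\ll n^{\kappa/2-1/5+\eps}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem suggests that $E(n)\ll n^{\kappa/2-1/2+\eps}$ for every $n$, and when $C>0$ no smaller exponent is possible. We prove this bound for almost all $n$, but not for all $n$. The pointwise statement is an analogue of the Ramanujan--Petersson and Linnik--Selberg conjectures. For integer exponents, Weil's bound does better pointwise than the last assertion of (ii), so in that case our contribution is the two mean square estimates.
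\end{remark}

\begin{remark}
The exponent $3/5$ is that of Rankin \cite{Ran} and Selberg for cusp forms; see also \cite{Sel}. We borrow from them the two main ideas behind (ii): the multiplier disappears on taking absolute squares, and positivity allows one to add imprimitive lattice vectors. Bounding one Fourier coefficient by correlations along a horocycle is also the approach of \cite{Ven}. We apply these ideas directly to pairs of Farey fractions, whose unweighted correlations were found by Boca and Zaharescu \cite{BZ}. In this way the sharp cutoff in \eqref{eq:E} costs nothing in the exponent.
\end{remark}

\section{Applications of the main result}

\subsection{Chern's error term}

Take $\kappa=0$, $G\neq1$ and $u_0=\sqrt{2\pi}$. Under the inequality assumed in \cite{Che}, the only exponent at $h/k$ that can be positive is the largest one, which is $\Delta(h,k)/24$ in the notation used there. So \eqref{eq:E0} is Chern's formula, and $E(n)$ is the quantity he bounds by $O(1)$. With or without that inequality, Theorem \ref{th:main} gives
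$$\#\{n\le X:\ |E(n)|>Vn^{-1/2}\}\ll X/V^2\quad(V\ge1),\qquad \limsup_{n\to\infty}\sqrt n\,|E(n)|>0.$$
This covers his three examples: partitions into parts $\equiv\pm1\pmod5$, the Rogers--Ramanujan continued fraction, and Tang's product. It also covers all their nonzero real powers.

\subsection{The additional Bessel terms}

The terms added to Chern's formula cannot be left out. Let $\kappa=0$, keep only the largest $\lambda$ at each $h/k$, and suppose that this discards a nonzero term of \eqref{eq:E0}. Let $\mu$ be the largest discarded value of $\lambda/k^2$. For large $n$, the discarded terms with this value add up to
$$2\pi\sqrt{\mu/\nu}\;I_1(4\pi\sqrt{\mu\nu})\sum b_{\mu k^2}(h/k)\,e(-\nu h/k),$$
a finite sum over distinct fractions in $[0,1)$ with nonzero coefficients. The modulus of the last sum is periodic in $n$ and not identically zero. The other discarded terms total $O(e^{4\pi\sqrt{\mu'\nu}})$ for some $\mu'<\mu$. Hence the shortened formula has an error $\gg n^{-3/4}e^{4\pi\sqrt{\mu n}}$ along an arithmetic progression.

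\subsection{Ordinary partitions}

For $J=0$ and $\kappa=-1/2$, the only $\lambda\ge0$ is $1/24$, and the sum in \eqref{eq:E} is Rademacher's series for $p(n)$, cut at $k\le u_0\sqrt{n-1/24}$. For every $u_0>0$ its remainder satisfies
$$\sum_{n\le X}n^{3/2}|E(n)|^2\sim CX\qquad\text{with }C>0.$$

\section{Modular forms and Kloosterman sums}\label{sec:mod}

Let $\mathcal G$ be the group of pairs $(M,\ell)$, where $M=\mat abcd\in SL_2(\R)$ and $\ell$ is a branch of $\log(c\tau+d)$ on $\fH$. It acts on functions by $(\phi|(M,\ell))(\tau):=e^{-\kappa\ell(\tau)}\phi(M\tau)$. A matrix with $c\ne0$, or with $c=0<d$, is identified with its lift for which $|\Im\ell|<\pi$. Let $\Gamma$ and $\Gamma'$ be the preimages in $\mathcal G$ of $SL_2(\Z)$ and $\pm\Gamma_1(L)$. Put $T^t:=\mat1t01$ and $T:=T^1$.

The function
$$e\Big(\Big(\frac m{12}-\frac r2+\frac{r^2}{2m}\Big)\tau\Big)(q^r,q^{m-r};q^m)_\infty,\qquad q=e(\tau),$$
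is, up to sign, the Siegel function of index $(r/m,0)$ evaluated at $m\tau$. Its $12m$th power is therefore a modular function for $\Gamma_1(m)$ without zeros or poles in $\fH$ \cite[Chapter 2, \S1]{KL}. Together with the modularity of Dedekind's eta function, this shows that $|f(\tau)|(\Im\tau)^{\kappa/2}$ is $\Gamma'$-invariant. So $f|\gamma_0=\chi(\gamma_0)f$ for $\gamma_0\in\Gamma'$, where $\chi$ is a unitary character with $\chi(T)=e(\alpha)$.

For $\gamma\in\Gamma$, the function $f|\gamma$ grows at most exponentially as $\Im\tau\to\infty$, and it is multiplied by $\chi(\gamma T^L\gamma^{-1})$ under $\tau\mapsto\tau+L$. Hence
$$f|\gamma=e(-\kappa/4)\sum_\lambda c_\lambda(\gamma)e(-\lambda\tau),$$
where $\lambda$ is bounded above and lies in finitely many cosets of $\frac1L\Z$. If $\gamma=\mat h*kd$ with $k>0$, then $\gamma^{-1}(h/k+w)=-d/k-1/(k^2w)$. This gives \eqref{eq:exp}, with $b_\lambda(h/k)=c_\lambda(\gamma)e(\lambda d/k)$.

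Suppose that $\kappa\le0$ and $c_\lambda=0$ for all $\lambda>0$. Then $\log|f|+\frac\kappa2\log\Im\tau$ is subharmonic and bounded above on $\Gamma'\backslash\fH$, a compact Riemann surface with finitely many punctures. It is therefore constant, which forces $\kappa=0$ and $G=1$. This proves the last sentence of Theorem \ref{th:main}(i).

Let $\cV$ be the finite-dimensional space of functions $c$ on $\Gamma$ with $c(\gamma_0\gamma)=\chi(\gamma_0)c(\gamma)$ for $\gamma_0\in\Gamma'$. Let $\langle c,c'\rangle$ be the mean of $c\overline{c'}$ over $\Gamma'\backslash\Gamma$. Right translation is a unitary representation $\rho$ of $\Gamma$ on $\cV$, in which the lifts of $\pm I$ act as scalars. Fix an orthonormal basis $c^{(i)}$ with $\rho(T)c^{(i)}=e(\alpha_i)c^{(i)}$. We take $c^{(1)}$ supported on $\Gamma'$, so that $\alpha_1=\alpha$.

Call $(c,\lambda)\in\cV\times\R$ \emph{admissible} if $\rho(T)c=e(-\lambda)c$. The pairs $(c_\lambda,\lambda)$ are admissible. For an admissible pair and $x=h/k$, choose $\gamma=\mat h*kd\in\Gamma$ and put
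$$b(x):=e(\lambda d/k)\,c(\gamma),\qquad \bb(x):=e(\lambda d/k)\,\rho(\gamma)c\in\cV.$$
These do not depend on the choice of $\gamma$. We have $\bb(x+1)=\rho(T)\bb(x)$, and $b(x)$ is a fixed nonzero multiple of $\langle\bb(x),c^{(1)}\rangle$. Finally, define
$$S(k;n):=\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}b\Big(\frac hk\Big)e\Big(-\frac{\nu h}k\Big),\qquad \cS[c,\lambda,\Phi](n):=\frac1{\sqrt\nu}\sum_{k\ge1}S(k;n)\,\Phi\Big(\frac k{\sqrt\nu}\Big).$$

\section{A formula for the error term}

Put $\cE(n):=\nu^{(1-\kappa)/2}E(n)$. Fix a smooth function $\vartheta$ that equals $1$ on $(0,\frac32u_0]$ and $0$ on $[2u_0,\infty)$.

\begin{proposition}\label{pr:rep}
For $\nu>1$,
\begin{equation}\label{eq:rep}
\cE=\sum_{\lambda\ge0}\cS\big[c_\lambda,\lambda,\vartheta B_\lambda\one_{(u_0,\infty)}\big]+\sum_{j\ge1}\cS[\tilde c_j,\lambda_j,\Phi_j].
\end{equation}
Here $(\tilde c_j,\lambda_j)$ is admissible, $\|\tilde c_j\|\le1$, and $\Phi_j$ is smooth and supported in an interval $(U_j,2U_j)$. These data do not depend on $n$, and for every $A$,
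\begin{equation}\label{eq:rapid}
\sum_j\big(|\lambda_j|+U_j+U_j^{-1}\big)^A\|\Phi_j\|_{C^2}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Call a smooth function of $u>0$ \emph{flat} if it and all its derivatives are $O_A((u+u^{-1})^{-A})$ for every $A$. Fix a smooth $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. For $x=\gamma\infty\in\Q\cup\{\infty\}$, let $(f|\gamma)^+$ be the part of $f|\gamma$ with $\lambda\ge0$, and set
$$F(\tau):=f(\tau)-\sum_x\psi(\Im\gamma^{-1}\tau)\,\big((f|\gamma)^+|\gamma^{-1}\big)(\tau).$$
At each $\tau$, at most one term of the sum is nonzero. The function $F$ is smooth and transforms like $f$. Each $F|\gamma$ decays exponentially as $\Im\tau\to\infty$, and so do its derivatives.

We have $g(n)=\int_{i/\nu}^{1+i/\nu}f(\tau)e(-\nu\tau)\,d\tau$, and the term $x=\infty$ vanishes on this segment. Unfold the sum over $x=h/k$, and substitute $u=k/\sqrt\nu$ and $\tau=x+v/(u\nu)$. By \eqref{eq:exp},
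\begin{equation}\label{eq:split}
g(n)=\int_{i/\nu}^{1+i/\nu}F(\tau)e(-\nu\tau)\,d\tau+\nu^{\frac\kappa2-1}\sum_{\lambda\ge0}\sum_{k\ge1}A_k(\lambda;n)B^*_\lambda\Big(\frac k{\sqrt\nu}\Big),
\end{equation}
where
$$B^*_\lambda(u):=\frac1u\int_{\Im v=u}\psi(|v|^{-2})(-iv)^{-\kappa}e\Big(\frac{\lambda/v-v}u\Big)dv.$$

\smallskip
\emph{The Bessel terms.} We claim that $B^*_\lambda-\vartheta B_\lambda$ is flat. Since $B_\lambda^*(u)=0$ for $u\ge1$, only small $u$ matter. For $u<1/2$, let $\mathcal C$ be the path
$$-2-i\infty\ \to\ -2+iu\ \to\ 2+iu\ \to\ 2-i\infty.$$
The integral defining $B^*_\lambda$ may be taken over $\mathcal C$. If $\psi$ is then replaced by $1$, Hankel's formulas give $B_\lambda(u)$, except that for $\lambda>0$ the function $I_{\kappa-1}$ appears in place of $I_{|1-\kappa|}$. The difference of these two is a multiple of the $K$-Bessel function, which is exponentially small as $u\to0$, together with its derivatives.

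It remains to bound the integral over $\mathcal C$ with $1-\psi$ in place of $\psi$. On its support $|\Re v|\ge1/2$, so the derivative $-\lambda/v^2-1$ of $\lambda/v-v$ is bounded away from zero. Moreover,
$$\Big|e\Big(\frac{\lambda/v-v}u\Big)\Big|=\exp\Big(\frac{2\pi\Im v}u\Big(1+\frac\lambda{|v|^2}\Big)\Big)$$
is bounded there and decays exponentially along the two rays. Each integration by parts gains a factor $u$. The corners give no boundary terms, because the integrand is holomorphic near them. Differentiating in $u$ only introduces powers of $u^{-1}$ and $v$. This proves the claim.

Now write
$$B^*_\lambda-B_\lambda\one_{(0,u_0]}=\vartheta B_\lambda\one_{(u_0,\infty)}+(B^*_\lambda-\vartheta B_\lambda).$$
Subtracting \eqref{eq:E} from \eqref{eq:split}, we obtain the first sum in \eqref{eq:rep}, finitely many terms $\cS$ with flat functions, and the integral of $F$.

\smallskip
\emph{The integral of $F$.} We spread this integral over the fractions by a partition of unity. Let
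$$\Xi(u,v):=\exp\big(-(u^2+u^{-2}+v^2)^{1/4}\big),\qquad \Xi(0,v):=0.$$
This is a Schwartz function. For $M\in\mathcal G$ put
$$D(M):=\frac12\sum_{\substack{(k,h)\in\Z^2\\ \gcd(k,h)=1}}\Xi\big((k,-h)M\big),\qquad \tilde F(M):=\frac{(F|M)(i)}{D(M)}.$$
The function $D$ is left $\Gamma$-invariant.

Let $Y:=\max_{\gamma\in\Gamma}\Im(\gamma Mi)$. The unimodular lattice $\Z^2M$ has a basis with lengths $Y^{-1/2}$ and $O(Y^{1/2})$. One of these two vectors has first coordinate $\gg Y^{-1/2}$ in modulus, so $D(M)\ge\exp(-O(Y^{1/4}))$. The left-invariant derivatives of $D$ grow at most polynomially in $Y$, while those of $(F|M)(i)$ decay exponentially in $Y$. Hence $\tilde F$ and all its left-invariant derivatives are bounded.

Take $M=\mat{\nu^{-1/2}}{\xi\nu^{1/2}}0{\nu^{1/2}}$, so that $F(\xi+i/\nu)=\nu^{\kappa/2}D(M)\tilde F(M)$. If $\xi=h/k+s/\nu$ and $\gamma=\mat h*kd$, then
$$(k,-h)M=(u,us),\qquad M=\gamma\,T^{-d/k}M_{u,s},\qquad M_{u,s}:=\mat0{1/u}{-u}{-us}.$$
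The second identity holds in $\mathcal G$, because the branches for $\gamma$ and $M_{u,s}$ have imaginary parts in $(0,\pi)$ and $(-\pi,0)$. Unfolding the sum that defines $D$, we find that the integral in \eqref{eq:split} equals
$$\nu^{\frac\kappa2-1}\sum_{0\le h/k<1}e\Big(-\frac{\nu h}k\Big)\Psi_\gamma\Big(\frac dk,\frac k{\sqrt\nu}\Big),$$
where
$$\Psi_\gamma(t,u):=\int_\R\Xi(u,us)\,\tilde F(\gamma T^{-t}M_{u,s})\,e(-s-i)\,ds.$$
Derivatives in $t$ and $u$ act on $\tilde F$ as left-invariant operators whose coefficients are polynomials in $u$, $u^{-1}$ and $s$. So every $t$-derivative of $\Psi_\gamma$ is flat in $u$, uniformly in $t$.

The map $\gamma\mapsto\Psi_\gamma(t,u)$ lies in $\cV$, and $\Psi_{\gamma T}(t+1,u)=\Psi_\gamma(t,u)$. Expanding in the basis $c^{(i)}$, and then in a Fourier series in $t$, gives
$$\Psi_\gamma(t,u)=\sum_i\sum_{\lambda\in-\alpha_i+\Z}c^{(i)}(\gamma)\,e(\lambda t)\,\Phi_{i,\lambda}(u).$$
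Each $(c^{(i)},\lambda)$ is admissible, and for every $A$ the functions $(1+|\lambda|)^A\Phi_{i,\lambda}$ are flat uniformly in $\lambda$. A smooth partition of unity in $\log u$, applied to all the flat functions obtained, now yields \eqref{eq:rep} and \eqref{eq:rapid}.
\end{proof}

\section{Some auxiliary results}

From now on, $\sum_{x,x'}$ is a sum over $x=h/k\in[0,1)$ and $x'=h'/k'\in\Q$. The Fourier transform is $\hat\cK(\mu):=\int\cK(y)e(-\mu y)\,dy$. We fix an even real function $W\in C_c^\infty(-1,1)$ with $\hat W\ge0$ everywhere and $\hat W\ge1$ on $[-1,1]$.

\subsection{Large sieve bounds}

Let $a,a'$ be functions on $\Q$, supported on fractions of bounded denominator, that are multiplied by $e(\alpha')$ under $x\mapsto x+1$. For $\mu\in\alpha'+\Z$ put $\hat a(\mu):=\sum_{0\le x<1}a(x)e(-\mu x)$. For a Schwartz function $\cK$, Poisson summation gives
\begin{equation}\label{eq:poisson}
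\sum_{x,x'}a(x)\overline{a'(x')}\,\cK(x-x')=\sum_{\mu\in\alpha'+\Z}\hat\cK(-\mu)\,\hat a(\mu)\overline{\hat a'(\mu)}.
\end{equation}
For given $k$ and $k'$, the integer $hk'-h'k$ is a multiple of $\gcd(k,k')$, and it takes each value at most $\gcd(k,k')$ times. Hence, for given $k$ and $k'$,
\begin{equation}\label{eq:count}
\#\{(x,x'):\ 0<|hk'-h'k|\le R\}\le2R.
\end{equation}

\begin{lemma}\label{le:ls}
Let $|a|\le1$, and let $a$ be supported on denominators in a set $I$ of integers in $[1,Y]$. If $\mu$ runs over an interval of length $H>0$, then
$$\sum_\mu|\hat a(\mu)|^2\ll H|I|Y+|I|^2Y^2.$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:poisson} with $\cK(y)=W(Hy)e(-\mu_0y)$, where $\mu_0$ is in the interval. This bounds the sum by $O(H)$ times the number of pairs with $|x-x'|\le1/H$. At most $|I|Y$ pairs have $x=x'$. By \eqref{eq:count}, there are at most $2|I|^2Y^2/H$ others.
\end{proof}

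Write $\|\Phi\|_{BV}$ for the total variation of $\Phi$ on $(0,\infty)$. If $\Phi$ is left-continuous and vanishes outside $(u,u']$, then it is an integral of the functions $\one_{(v,u']}$, $u\le v<u'$, against a measure of total mass at most $\|\Phi\|_{BV}$. By Minkowski's inequality, mean square bounds for $\cS[c,\lambda,\Phi]$ thus reduce to the case where $\Phi$ is the indicator of an interval.

\begin{lemma}\label{le:bv}
Let $X\ge1$, $0<H\le X$ and $\eta\ge X^{-1/2}$. Let $\Phi$ be left-continuous and vanish outside $(u,u']\subset(U,2U]$, where $u'-u\le\eta$. Then, uniformly in the admissible pair,
$$\sum_{X<\nu\le X+H}|\cS[c,\lambda,\Phi](n)|^2\ll(1+U)^3(\eta H+\eta^2X)\,\|c\|^2\|\Phi\|_{BV}^2.$$
\end{lemma}

\begin{proof}
Assume that $\|c\|=1$ and $\Phi=\one_{(u,u']}$. As in the Rademacher--Menshov argument, split the integers in $(u\sqrt\nu,u'\sqrt\nu]$ into maximal blocks $(jN,(j+1)N]$, with $N$ a power of $2$. There are at most two blocks of each size, and $N\ll\eta\sqrt X$. A block of size $N$ lies within $O(N)$ of $u\sqrt\nu$ or of $u'\sqrt\nu$.

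Consequently, a given block is used only for $\nu$ in two intervals of length $O(N\sqrt X/U)$. By Lemma \ref{le:ls} with $Y=3U\sqrt X$, it contributes $O((1+U^2)N^2)$ to the sum of squares, the factor $\nu^{-1}$ included. As $\nu$ varies, $O(1+UH/(N\sqrt X))$ blocks of size $N$ occur. So the part of $\cS$ that comes from blocks of size $N$ has sum of squares
$$\ll(1+U)^3\big(N^2+NH/\sqrt X\big).$$
Minkowski's inequality over the powers of two $N\ll\eta\sqrt X$ completes the proof.
\end{proof}

\subsection{Pairs of fractions}\label{sec:pairs}

Let $x\ne x'$, with matrices $\gamma=\mat h*kd$ and $\gamma'=\mat{h'}*{k'}{d'}$. Then
$$\beta:=\gamma^{-1}\gamma'=\mat p*r{p'},\qquad r=hk'-h'k\ne0,\qquad x-x'=\frac r{kk'}.$$
The identity $\gamma'=\gamma\beta$ holds in $\mathcal G$, since $k,k'>0$. Comparing bottom rows gives $k'=kp+dr$ and $k=k'p'-d'r$, that is,
\begin{equation}\label{eq:recip}
\frac dk=\frac{k'}{kr}-\frac pr,\qquad \frac{d'}{k'}=\frac{p'}r-\frac k{k'r}.
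\end{equation}

Other choices of $\gamma$ and $\gamma'$ change $p$ and $p'$ by arbitrary multiples of $r$. We may therefore fix one $\beta$ for each $r\neq0$ and each reduced class $p\bmod r$. Then $\gamma$ is determined by $(x,x')$, and a simultaneous integer translation of $x$ and $x'$ changes only its top row. So the pairs in $\sum_{x,x'}$ with given $(r,p)$ correspond bijectively to the coprime pairs $(k,d)$ with $k>0$ and $kp+dr>0$. Equivalently, they correspond to the primitive vectors with positive coordinates in the lattice
$$\Lambda_{r,p}:=\{(k,k')\in\Z^2:\ k'\equiv pk\ (\mathrm{mod}\ r)\},$$
which has covolume $|r|$.

For admissible pairs $(c,\lambda)$ and $(c',\lambda')$, put
$$\omega(r,p):=\langle c,\rho(\beta)c'\rangle\,e\Big(-\frac{\lambda p+\lambda'p'}r\Big).$$
This depends only on $r$ and $p\bmod r$, and $|\omega(r,p)|\le\|c\|\|c'\|$. By \eqref{eq:recip} and the unitarity of $\rho$,
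\begin{equation}\label{eq:inner}
\langle\bb(x),\bb'(x')\rangle=\omega(r,p)\,e\Big(\frac{\lambda k'/k+\lambda'k/k'}r\Big).
\end{equation}
Since the lifts of $-I$ act as scalars,
\begin{equation}\label{eq:sign}
\omega(r,p)=\epsilon_r\,\omega(-r,-p),
\end{equation}
where $|\epsilon_r|=1$ and $\epsilon_r$ depends only on the sign of $r$.

\section{Outline of the proof}\label{sec:outline}

We need two results on the sums in \eqref{eq:rep}. The first computes their correlations over long intervals. For admissible pairs $(c,\lambda)$ and $(c',\lambda')$, let
$$\varpi_r:=\frac1{|r|}\sum_{\substack{p\bmod r\\ \gcd(p,r)=1}}\omega(r,p),\qquad e_r(s,t):=e\Big(-\frac r{st}+\frac{\lambda t/s+\lambda's/t}r\Big).$$
Thus $|\varpi_r|\le\|c\|\|c'\|$. Define
$$\mathcal B(\Phi,\Phi'):=\one_{\lambda=\lambda'}\langle c,c'\rangle\int t\,\Phi(t)\overline{\Phi'(t)}\,dt+\sum_{r\ne0}\varpi_r\iint\Phi(s)\overline{\Phi'(t)}\,e_r(s,t)\,ds\,dt.$$

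\begin{theorem}\label{th:long}
For $\Phi,\Phi',\cW\in C_c^\infty(0,\infty)$,
$$\lim_{X\to\infty}\frac1X\sum_\nu\cW\Big(\frac\nu X\Big)\cS[c,\lambda,\Phi](n)\overline{\cS[c',\lambda',\Phi'](n)}=\frac6{\pi^2}\,\mathcal B(\Phi,\Phi')\int\cW.$$
\end{theorem}

The second is an upper bound over short intervals. Fix a real $\phi_0\in C_c^\infty(\frac14,4)$ that equals $1$ on $[\frac12,3]$.

\begin{theorem}\label{th:short}
Let $0<\eps<10^{-3}$, let $X$ be large, and let $H=X^{3/5}$. Let $(c,\lambda)$ be admissible, let $\theta$ be real, and suppose that
$$\|c\|\le1,\qquad|\lambda|\le X^\eps,\qquad|\theta|\le X^{1/5+\eps},\qquad X^{1/2-\eps}\le K\le X^{1/2+\eps}.$$
Then
$$\sum_{X<\nu\le X+H}\Big|\sum_kS(k;n)\,\phi_0\Big(\frac kK\Big)k^{i\theta}\Big|^2\ll HX^{1+O(\eps)}.$$
\end{theorem}

These are proved in Sections \ref{sec:long} and \ref{sec:short}. Here we deduce Theorem \ref{th:main}, apart from the inequality $C>0$, which is proved in Section \ref{sec:pos}.

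\begin{proof}[Existence of the limit in (i)]
Let $\cE_m$ be obtained from \eqref{eq:rep} by keeping only the terms $j\le m$, and by replacing $\one_{(u_0,\infty)}(u)$ with $\psi(1+m(u-u_0))$. Apply Lemma \ref{le:bv} with $H=X$, taking $\eta=1/m$ for the change at the jump and $\eta=1+U_j$ for the omitted terms. By \eqref{eq:rapid},
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\ \limsup_{X\to\infty}\frac1X\sum_{X<\nu\le2X}|\cE(n)-\cE_m(n)|^2=0.
\end{equation}
By Theorem \ref{th:long}, $X^{-1}\sum\cW(\nu/X)|\cE_m(n)|^2\to C_m\int\cW$ for a constant $C_m$ and all $\cW\in C_c^\infty(0,\infty)$. Approximating from above and below, we may also take $\cW=\one_{(1,2]}$. By \eqref{eq:approx}, the sequence $\sqrt{C_m}$ converges to a limit $\sqrt C$, and
$$\sum_{X<\nu\le2X}|\cE(n)|^2=(C+o(1))X.$$
Summing over dyadic ranges gives the formula in (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Let $X$ be large and $H=X^{3/5}$. By \eqref{eq:rapid} and the trivial bound $S(k;n)\ll k$, the terms of \eqref{eq:rep} with $|\lambda_j|+U_j+U_j^{-1}>X^\eps$ are negligible. By Minkowski's inequality, it is then enough to prove
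\begin{equation}\label{eq:goal}
\sum_{X<\nu\le X+H}|\cS[c,\lambda,\Phi](n)|^2\ll HX^{O(\eps)}
\end{equation}
when $\|c\|\le1$, $|\lambda|\le X^\eps$, $\Phi=\one_{(u,u']}$ and $(u,u']\subset(U,2U]$, with $X^{-\eps}\le U\le X^\eps$.

Let $\Phi^*$ be the convolution of $\Phi$, in the logarithmic variable, with a smooth bump of mass $1$ and width $X^{-1/5}$. Then $\Phi-\Phi^*$ is a sum of two functions of variation $O(1)$, each supported in an interval of length $O(UX^{-1/5})$. By Lemma \ref{le:bv}, they contribute $O(X^{3/5+O(\eps)})$ to \eqref{eq:goal}.

By Fourier inversion,
$$\Phi^*(t)=\int_\R\tilde\Phi(\theta)\,t^{i\theta}\,d\theta,\qquad\tilde\Phi(\theta)\ll_A(1+|\theta|)^{-1}(1+|\theta|X^{-1/5})^{-A}.$$
With $K=U\sqrt X$, we have $\Phi^*(k/\sqrt\nu)=\phi_0(k/K)\Phi^*(k/\sqrt\nu)$ for all $\nu$ in our range. The values $|\theta|>X^{1/5+\eps}$ are negligible. For the others, Theorem \ref{th:short} and Minkowski's inequality give \eqref{eq:goal} for $\Phi^*$.

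Since $\eps$ is arbitrarily small, the mean square bound follows. Keeping a single term gives the pointwise bound.
\end{proof}

\section{Long intervals}\label{sec:long}

\subsection{Proof of Theorem \ref{th:long}}

Apply \eqref{eq:poisson} to each pair of denominators. The expression under the limit becomes
$$\frac1X\sum_{x,x'}b(x)\overline{b'(x')}\int\cW(\xi)\,\Phi\Big(\frac k{\sqrt{\xi X}}\Big)\overline{\Phi'\Big(\frac{k'}{\sqrt{\xi X}}\Big)}\,e\Big(-\frac{\xi Xr}{kk'}\Big)\frac{d\xi}\xi,$$
where $r=hk'-h'k$. Here $k,k'\asymp\sqrt X$, and the integral is $O((1+|r|)^{-2})$. By \eqref{eq:count}, the terms with $|r|>R$ contribute $O(1/R)$, uniformly in $X$. So we may take the limit for each $r$ separately.

We use a standard consequence of M\"obius inversion. In dilates of a fixed region, the coprime pairs $(k,d)$ have density $6/\pi^2$, and they are equidistributed among the primitive classes modulo $L$. Hence they are equidistributed among the cosets $\Gamma'\gamma$.

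Fix $r\ne0$ and $p$. By \eqref{eq:recip},
$$b(x)\overline{b'(x')}=c(\gamma)\overline{c'(\gamma\beta)}\,e\Big(-\frac{\lambda p+\lambda'p'}r\Big)e\Big(\frac{\lambda k'/k+\lambda'k/k'}r\Big).$$
As $|\chi|=1$, the product $c(\gamma)\overline{c'(\gamma\beta)}$ depends only on $\Gamma'\gamma$. Its mean is $\langle c,\rho(\beta)c'\rangle$. The remaining factors form a continuous compactly supported function of $(k,k')/\sqrt X$. Passing from Riemann sums over $\Lambda_{r,p}$ to an integral, and substituting $(s,t)=(k,k')/\sqrt{\xi X}$, we obtain the limit
$$\frac6{\pi^2}\,\frac{\omega(r,p)}{|r|}\int\cW\cdot\iint\Phi(s)\overline{\Phi'(t)}\,e_r(s,t)\,ds\,dt.$$

For $r=0$, we sum $c(\gamma)\overline{c'(\gamma)}e((\lambda-\lambda')d/k)$ over coprime pairs with $0\le d<k$. In the same way, the limit is
$$\frac6{\pi^2}\,\langle c,c'\rangle\int_0^1e((\lambda-\lambda')y)\,dy\cdot\int\cW\cdot\int t\,\Phi(t)\overline{\Phi'(t)}\,dt.$$
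If $\langle c,c'\rangle\ne0$, then $\lambda-\lambda'\in\Z$ by admissibility, and the first integral is $\one_{\lambda=\lambda'}$. \qed

\subsection{Positivity of the constant}\label{sec:pos}

We show that nothing can cancel the jump at $u_0$. Let $\lambda'>0$ with $c':=c_{\lambda'}\ne0$, and suppose that $C=0$. Let $\Phi'\in C_c^\infty(0,\infty)$. By the Cauchy--Schwarz inequality, the correlation of $\cE$ with $\cS[c',\lambda',\Phi']$ is zero. Theorem \ref{th:long} and \eqref{eq:approx} then give
\begin{equation}\label{eq:zero}
\sum_{\lambda\ge0}\mathcal B\big(\vartheta B_\lambda\one_{(u_0,\infty)},\Phi'\big)+\sum_j\mathcal B(\Phi_j,\Phi')=0,
\end{equation}
where each $\mathcal B$ is formed with the relevant admissible pair. For the first sum, the passage to the limit $m\to\infty$ is justified by dominated convergence, since $\int\overline{\Phi'(t)}e_r(s,t)\,dt\ll r^{-2}$ for $u_0\le s\le2u_0$.

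For the second sum, two integrations by parts in $s$ give
$$\int\Phi_j(s)e_r(s,t)\,ds\ll r^{-2}\big(|\lambda_j|+U_j+U_j^{-1}\big)^{O(1)}\|\Phi_j\|_{C^2},$$
locally uniformly in $t>0$. By \eqref{eq:rapid}, this sum converges, and it is the integral of $\overline{\Phi'}$ against a continuous function. For the first sum, the same integrations by parts leave a boundary term:
$$\int_{u_0}^\infty\vartheta(s)B_\lambda(s)e_r(s,t)\,ds=-\frac{u_0^2B_\lambda(u_0)}{2\pi ir}\,t\,e\Big(-\frac r{u_0t}\Big)+O(r^{-2}).$$
The remainder is continuous in $t$, and its bound is locally uniform.

Since $\Phi'$ is arbitrary, \eqref{eq:zero} says that for almost all $t>0$,
\begin{equation}\label{eq:jump}
\|c'\|^2\,\vartheta(t)B_{\lambda'}(t)\one_{(u_0,\infty)}(t)+\Pi\Big(\frac1{u_0t}\Big)+\Theta(t)=0.
\end{equation}
Here $\Theta$ is continuous, and $\Pi(z)=\sum_{r\ne0}a_re(-rz)$ with $a_r\ll1/|r|$. Thus $\Pi$ is a locally square-integrable function of period $1$.

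The first term of \eqref{eq:jump} is continuous for $t\ne u_0$. So $\Pi$ agrees almost everywhere with a continuous function near $z=u_0^{-2}+1$. By periodicity, the same holds near $z=u_0^{-2}$. Then \eqref{eq:jump} shows that its first term has no jump at $t=u_0$. This contradicts $B_{\lambda'}(u_0)>0$, and so $C>0$. \qed

\section{Short intervals}\label{sec:short}

We now prove Theorem \ref{th:short}. Put
$$\phi(u):=\phi_0(u)u^{i\theta},\qquad Z:=X/K^2,\qquad R:=K^2/H.$$
Then $X^{-2\eps}\le Z\le X^{2\eps}$ and $R\le X^{2/5+2\eps}$.

\subsection{Completion and Poisson summation}

Let $\cK(y):=W(Hy)e(-Xy)$ and
$$\Sigma:=\sum_{l\ge1}\sum_{x,x'}\langle\bb(x),\bb(x')\rangle\,\phi\Big(\frac{lk}K\Big)\overline{\phi\Big(\frac{lk'}K\Big)}\,\cK\Big(\frac{x-x'}{l^2}\Big).$$
Apply \eqref{eq:poisson} to each coordinate $\langle\bb(x),c^{(i)}\rangle$. Since $\hat W\ge0$, every pair $(l,i)$ contributes a nonnegative amount. The term $l=i=1$ shows that the sum in Theorem \ref{th:short} is $O(H\Sigma)$. So it suffices to prove
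\begin{equation}\label{eq:Sigma}
\Sigma\ll X^{1+O(\eps)}.
\end{equation}

The terms with $x=x'$ contribute $O(\sum_lK^2/l^2)=O(K^2)$. For the others we use Section \ref{sec:pairs}, with $(c',\lambda')=(c,\lambda)$. The sum over $l$ turns primitive vectors into arbitrary vectors. By \eqref{eq:inner}, these terms add up to
$$\sum_{0<|r|\le16R}\ \sum_p\omega(r,p)\sum_{(k,k')\in\Lambda_{r,p}}V_r\Big(\frac kK,\frac{k'}K\Big),$$
where $V_r$ is supported in $(\frac14,4)^2$ and
$$V_r(s,t):=\phi_0(s)\phi_0(t)\Big(\frac st\Big)^{i\theta}W\Big(\frac r{Rst}\Big)\,e\Big(-\frac{Zr}{st}+\frac\lambda r\Big(\frac st+\frac ts\Big)\Big).$$
The lattice dual to $\Lambda_{r,p}$ is $\{(k',k)/r:(k,k')\in\Lambda_{-r,-p}\}$. By Poisson summation, the innermost sum equals
\begin{equation}\label{eq:dual}
\frac{K^2}{|r|}\sum_{(k,k')\in\Lambda_{-r,-p}}\iint V_r(s,t)\,e\Big(-\frac{K(k's+kt)}r\Big)ds\,dt.
\end{equation}

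For the vector $(0,0)$, integrate by parts along the rays on which $s/t$ is constant. This gives $\iint V_r\ll(1+Z|r|)^{-2}$, uniformly in $\theta$ and $\lambda$. After summing over $p$ and $r$, the zero vectors contribute $O(K^2/Z)$, which is acceptable.

\subsection{Locating the nonzero vectors}

Split the sum over $r$ by a smooth dyadic partition of unity $W_1(|r|/R_1)$, with $R_1\ll R$.

Suppose that $R_1\le X^{0.24}$. Each derivative of $V_r$ costs a factor $O(X^{0.24+2\eps})$, whereas the frequency in \eqref{eq:dual} is $\gg X^{0.26-\eps}(|k|+|k'|)$. Repeated integration by parts shows that the nonzero vectors are negligible.

Now let $R_1>X^{0.24}$, and put
$$P:=ZR_1,\qquad Q:=ZR_1^2/K.$$
Then $1+|\theta|+|\lambda|\ll PX^{-1/50}$. The main phase in \eqref{eq:dual} is $-Zr/(st)-K(k's+kt)/r$, with partial derivatives
$$\frac{Zr}{s^2t}-\frac{Kk'}r\qquad\text{and}\qquad\frac{Zr}{st^2}-\frac{Kk}r.$$
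Unless both $k/Q$ and $k'/Q$ lie in a fixed compact subset of $(0,\infty)$, this gradient is $\gg P(1+(|k|+|k'|)/Q)$. Such terms are again negligible by repeated integration by parts. We may therefore insert factors $W_2(k/Q)W_2(k'/Q)$, with a fixed $W_2\in C_c^\infty(0,\infty)$. Let $\Sigma(R_1)$ be the resulting contribution to $\Sigma$.

\subsection{The dual sum}

Each remaining vector is $l$ times a primitive vector of $\Lambda_{-r,-p}$ with positive coordinates, for a unique $l\ge1$. By Section \ref{sec:pairs}, that primitive vector corresponds to a new pair $(x,x')$, with $x-x'=-l^2r/(kk')$. By \eqref{eq:inner} and \eqref{eq:sign},
$$\omega(r,p)=\epsilon_r\,\langle\bb(x),\bb(x')\rangle\,e\Big(\frac\lambda r\Big(\frac k{k'}+\frac{k'}k\Big)\Big).$$
Put
$$v=\frac kQ,\qquad v'=\frac{k'}Q,\qquad y=\frac{Q^2(x-x')}{l^2R_1},\qquad s=v\sigma,\qquad t=v'\sigma'.$$
Then $r=-R_1yvv'$ and $|r|^{-1}ds\,dt=(R_1|y|)^{-1}d\sigma\,d\sigma'$. The main phase becomes $P\varphi$, where
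$$\varphi(y,\sigma,\sigma'):=\frac y{\sigma\sigma'}+\frac{\sigma+\sigma'}y.$$
From here on, $k$ and $k'$ again denote the denominators of $x$ and $x'$. We obtain
\begin{equation}\label{eq:dual2}
\Sigma(R_1)=\frac{K^2}{R_1}\sum_{l\ge1}\sum_{x,x'}\langle\bb(x),\bb(x')\rangle\Big(\frac k{k'}\Big)^{i\theta}\cJ\Big(\frac{lk}Q,\frac{lk'}Q,\frac{Q^2(x-x')}{l^2R_1}\Big),
\end{equation}
where
$$\cJ(v,v',y):=\iint\mathcal A(v,v',y,\sigma,\sigma')\Big(\frac\sigma{\sigma'}\Big)^{i\theta}e\big(P\varphi(y,\sigma,\sigma')\big)\,d\sigma\,d\sigma'.$$
The amplitude $\mathcal A$ is the product of
$$\epsilon_r|y|^{-1}\phi_0(v\sigma)\phi_0(v'\sigma')\,W\Big(\frac{R_1y}{R\sigma\sigma'}\Big)W_1(|y|vv')W_2(v)W_2(v')$$
with the two exponentials that involve $\lambda/r$. It is supported where $v,v',|y|,\sigma,\sigma'\asymp1$, so the terms $x=x'$ in \eqref{eq:dual2} vanish. All its derivatives are bounded, because $R_1\ll R$ and $|\lambda|\le R_1$.

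\begin{lemma}\label{le:sp}
The Fourier transform of $\cJ$ in its three variables satisfies
$$\hat\cJ(\xi,\xi',\mu)\ll P^{-3/2}(1+|\xi|)^{-2}(1+|\xi'|)^{-2}(1+|\mu|/P)^{-2}.$$
\end{lemma}

\begin{proof}
The variables $v$ and $v'$ occur only in $\mathcal A$. Integrating by parts in them gives the factors in $\xi$ and $\xi'$. If $|\mu|/P$ exceeds a large constant, two integrations by parts in $y$ give $O(\mu^{-2})$, which suffices.

Otherwise we have an integral in $(y,\sigma,\sigma')$ with large parameter $P$ and phase
$$\varphi-\frac\mu P\,y+\frac\theta{2\pi P}\log\frac\sigma{\sigma'}.$$
First let $\theta=0$. The equations $\varphi_\sigma=\varphi_{\sigma'}=0$ give $\sigma=\sigma'=|y|^{2/3}$. At this point the Hessian in $(\sigma,\sigma')$ is $y\sigma^{-4}\mat2112$, which is invertible. The critical value is $3\operatorname{sgn}(y)|y|^{-1/3}$, whose second derivative does not vanish. The full Hessian determinant is the product of this second derivative and the determinant in $(\sigma,\sigma')$, so every critical point is nondegenerate. By compactness, this remains true on the support of $\mathcal A$ when $\theta/P=O(X^{-1/50})$.

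For a compact family of phases in three variables with only nondegenerate critical points, and amplitudes with bounded derivatives and fixed compact support, stationary phase gives the uniform bound $O(P^{-3/2})$ \cite[Theorems 7.7.1 and 7.7.5]{Hor}. The lemma follows.
\end{proof}

Fix $l$ in \eqref{eq:dual2}. Only denominators $k,k'\ll Q/l$ occur. Separate the first two variables of $\cJ$ by Fourier inversion, and absorb the resulting unimodular factors, together with $k^{i\theta}$ and $k'^{i\theta}$, into $\bb(x)$ and $\bb(x')$. For fixed $\xi$ and $\xi'$, what remains is a kernel in $x-x'$ with Fourier transform
$$\mu\mapsto\varrho\,\hat\cJ(\xi,\xi',\varrho\mu),\qquad\varrho:=l^2R_1/Q^2.$$
Apply \eqref{eq:poisson} to each coordinate, and cut the sum over $\mu$ into intervals of length $P/\varrho=Z(Q/l)^2$. Use Lemma \ref{le:sp}, the Cauchy--Schwarz inequality and Lemma \ref{le:ls}, and then integrate over $\xi$ and $\xi'$. This bounds the sum over $x,x'$ in \eqref{eq:dual2} by
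$$O\big(\varrho P^{-3/2}(1+Z)(Q/l)^4\big)=O\big(R_1P^{-3/2}(1+Z)\,Q^2/l^2\big).$$
Summing over $l$ gives
$$\Sigma(R_1)\ll K^2Q^2P^{-3/2}(1+Z)=Z^{1/2}(1+Z)R_1^{5/2}\ll X^{1+O(\eps)},$$
because $R_1\ll X^{2/5+2\eps}$. There are $O(\log X)$ values of $R_1$, so \eqref{eq:Sigma} holds. This proves Theorem \ref{th:short} and completes the proof of Theorem \ref{th:main}. \qed

\end{document}
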